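# Exact monotonicity laws for geodesics and scalar perturbations of Schwarzschild black holes in Dehnen-type dark matter halos with quintessence

Claude

*Autonomous unpublished manuscript*

## Abstract

Numerical and first-order studies indicate that a dark matter halo lowers the quasinormal frequencies of a black hole and raises its greybody factors. We examine these trends without expanding in the halo density. For any static spherical metric with $g_{tt}g_{rr}=-1$, we obtain a necessary and sufficient condition for every addition of matter to lower the Lyapunov exponent of the photon sphere, which is the eikonal damping rate. The condition holds throughout the parameter space of the Dehnen–quintessence black hole of Hamil, Al-Badawi and Lütfüoğlu. For the exact solutions sourced by a Dehnen-$(1,4,\gamma)$ density and quintessence, it holds for all parameters if and only if $\gamma\ge\gamma_*\approx2.2018$, an explicit algebraic number. In the first model we also find the optimal rates of suppression. They imply eikonal shifts above 60% over a density range for which shifts of one to two percent had been reported at low multipoles. Two of the expected trends can be reversed in that model. For weak quintessence, a denser halo suppresses the low-frequency greybody factor of every multipole $\ell\ge1$, and for $\omega_q=-2/3$ it speeds up the decay of the purely imaginary modes. A sum rule shows that transmission is nevertheless always enhanced on average.

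## 1 Introduction

Horizon-scale imaging and gravitational-wave astronomy probe black holes (BHs) that lie inside galaxies and in an accelerating universe. It is therefore useful to know which effects of dark matter (DM) and dark energy on BH observables have a definite sign. The DM halo is often described by the Dehnen profiles [1], whose inner slope $\gamma$ ranges from a core to a steep cusp. Dark energy is often modeled by Kiselev's quintessence field (QF) [2].

Al-Badawi et al. [3] proposed a BH metric motivated by the Dehnen-$(1,4,5/2)$ profile, and Hamil, Al-Badawi and Lütfüoğlu [4] added a QF to it. From sample parameter values, the authors of [4] concluded that a denser halo enlarges the event horizon, the innermost stable circular orbit (ISCO) and the shadow. They also found stronger lensing, lower quasinormal mode (QNM) frequencies and larger greybody factors. Further numerical studies treat the shadow of this geometry [5] and the QNMs without the QF [6]. It was pointed out in [7] that the metric of [3] has a solid-angle deficit and is not sourced by the Dehnen density. We therefore treat both this metric and the exact Dehnen solutions.

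The closest analytic work is that of Hassanabadi et al. [8]. They showed that, to first order in a compactness parameter, a halo lowers the orbital frequency and the Lyapunov exponent of the photon sphere. Related first-order formulas appear in [9,10]. Beyond first order, shadow enlargement has been proved for a family of Hernquist halos [11]. Energy conditions also give bounds on the shadow [12] and on the Lyapunov exponent [13,14] that are saturated in vacuum. Such bounds do not compare the damping rates of two BHs that both carry matter.

Our main result (Result 3) makes this comparison at arbitrary density, by a criterion that is necessary and sufficient, and determines exactly which Dehnen slopes always satisfy it. We then prove the optimal rates of suppression for the metric of [4], and show where its QNM and greybody trends fail. All derivations are analytic.

Section 2 introduces the metrics and their horizons. Section 3 treats geodesics and contains the main result. Section 4 deals with light deflection, Section 5 with scalar perturbations, and Section 6 concludes.

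## 2 Spacetime metric

We consider the line element

$$ds^2=-F\,dt^2+\frac{dr^2}{F}+r^2(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad F=1-\Phi,\qquad \Phi=\frac{2M}{r}+\chi(r)+c\,r^{p},\tag{1}$$

where $M>0$ is the central mass, $c\ge0$, and $p=-(3\omega_q+1)\in[0,2]$. The two halo terms of interest are

$$\text{I:}\quad \chi=a\sqrt{1+\frac{r_s}{r}},\quad a=32\pi\rho_sr_s^2;\qquad\quad \text{II:}\quad\chi=\frac{8\pi\rho_sr_s^3}{k\,r}\Big(1+\frac{r_s}{r}\Big)^{-k},\quad k=3-\gamma.\tag{2}$$

Model I is the metric of [4]. Model II solves the Einstein equations with the halo density $\rho_s(r/r_s)^{-\gamma}(1+r/r_s)^{\gamma-4}$, where $0\le\gamma<3$ [7,8].

We write

$$D=-r\frac{d}{dr},\qquad A=D\Phi,\qquad B=D^2\Phi.$$

The field equations give the radial pressure $P_r=-\rho$ and

$$\mu\equiv8\pi r^2\rho=(1-D)\Phi,\qquad \tau\equiv-8\pi r^3\rho'=(D+2)\mu.\tag{3}$$

The weak energy condition is $\mu,\tau\ge0$.

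Let the metric depend on a parameter $\epsilon$. A dot denotes $\partial_\epsilon$ at fixed $r$, and $\xi=\dot\Phi$. We call the variation an *addition of matter* if

$$\xi>0,\qquad\dot\mu\ge0,\qquad\dot\tau\ge0,\qquad(D+2)\xi=3\xi-\dot\mu\ge0.\tag{4}$$

The first three conditions say that the enclosed mass grows and that the added matter obeys the weak energy condition. The last says that the added density does not exceed its mean over the enclosed ball, which is automatic for a density that decreases outward. Raising $M$ or $c$ satisfies (4), since then $D\xi=\xi$ or $D\xi=-p\xi$.

For the halo parameters, put $\sigma=r_s/(r+r_s)\in(0,1)$, so that $D\sigma=\sigma(1-\sigma)$. In model I,

$$D\chi=\frac\sigma2\chi,\qquad D^2\chi=\frac\sigma4(2-\sigma)\chi,\qquad D^3\chi=\frac\sigma8(4-6\sigma+3\sigma^2)\chi,\tag{5}$$

and hence $\chi>D\chi>D^2\chi>D^3\chi>0$. Raising $\rho_s$ gives $\xi\propto\chi$, and raising $r_s$ gives $\xi\propto(D+2)\chi$. In both cases $\xi>D\xi>D^2\xi>0$, which implies (4).

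In model II the halo density has slope $s=D\rho/\rho=4-(4-\gamma)\sigma\ge0$, so raising $\rho_s$ satisfies (4). Raising $r_s$ adds a density proportional to $s\rho$. For $\gamma\ge1$ this also decreases outward, because $D(s\rho)=(s^2+Ds)\rho\ge\rho/4$.

The property that will control the damping rate is

$$D^2(D+5)\chi\ge0\quad\text{for all }r.\tag{6}$$

Model I satisfies (6) by Eq. (5). In model II,

$$D\chi=(1-k\sigma)\chi,\qquad D^2\chi=[1-3k\sigma+k(k+1)\sigma^2]\chi,\qquad D^2(D+5)\chi=\Pi(\sigma)\chi,$$

where

$$\Pi(\sigma)=6-22k\sigma+11k(k+1)\sigma^2-k(k+1)(k+2)\sigma^3.$$

Note that $D^2\chi>0$ everywhere if $k<4/5$. The discriminant of $\Pi$ is $8k^2(k+1)Q(k)$, with

$$Q(k)=1149k^3-2120k^2+1569k-486.\tag{7}$$

Since $Q'$ has no real zero, $Q$ is increasing. Its only real root is $k_*\approx0.7982$, and we set $\gamma_*=3-k_*$.

For $k<k_*$ the cubic $\Pi$ has a single real root. This root exceeds 1, because $\Pi(1)=(1-k)^2(6-k)>0$ and $\Pi(+\infty)=-\infty$. Thus (6) holds for $k<k_*$, and by continuity for $k=k_*$.

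For $k>k_*$ there is instead a radius $r_0$ at which

$$D^2(D+5)\chi<0,\qquad D\chi>D^2\chi>0.\tag{8}$$

To see this, note that $D\chi-D^2\chi=k\sigma[2-(k+1)\sigma]\chi$, and distinguish two cases.

- If $k_*<k<4/5$, then $\Pi$ has three distinct real roots, so its local minimum is negative. The minimum lies in $(0,1)$ because $\Pi'(0)<0<\Pi'(1)=k(13k-3k^2-6)$.
- If $k\ge4/5$, then $r^{-5}D^2\chi$ is positive for small $\sigma$ and first vanishes at some $\sigma_0\le3/[2(k+1)]<1$. Its $D$-derivative, $r^{-5}D^2(D+5)\chi$, must be negative somewhere in $(0,\sigma_0)$.

We refer to model I, and to model II with $\gamma\ge\gamma_*$, as the *steep models*. The QF contributes $p^2cr^p\ge0$ to $B$ and $p^2(5-p)cr^p\ge0$ to $D^2(D+5)\Phi$. The mass term contributes positively to both. In the steep models we therefore have

$$B>0,\qquad D^2(D+5)\Phi>0.\tag{9}$$

In particular $F$ is strictly concave in $\ln r$. The static region $F>0$ is then either empty or a single interval $(r_h,r_c)$ bounded by simple zeros, with $r_c=\infty$ if $cp=0$. We call the parameters *admissible* when this region is not empty. In model I this requires

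$$\beta\equiv1-a>0,$$

as noted for $c=0$ in [5].

An addition of matter lowers $F$ and so shrinks the static region. From $d\ln r_h/d\epsilon=\xi/A$ and $4\pi T_H=A/r_h$, the Hawking temperature obeys

$$4\pi r_h\,\frac{dT_H}{d\epsilon}=-\dot\mu-\frac{\xi B}{A}<0.$$

**Result 1.** *In the steep models, for all admissible parameters, raising any of $M,\rho_s,r_s,c$ increases $r_h$, lowers $T_H$, and decreases $r_c$ when it is finite.*

## 3 Geodesic equations

Equatorial geodesics with angular momentum $L$ move in the potential $F(1+L^2/r^2)$ if they are timelike, and in $L^2h$ if they are null. Here

$$h=\frac{F}{r^2},\qquad Dh=\frac{2-W}{r^2},\qquad W\equiv(D+2)\Phi=3\Phi-\mu.\tag{10}$$

We shall use the identities $2-W=2F-A$ and $W-DW=\tau$.

### 3.1 Timelike geodesics

We consider model I. Circular orbits have $L^2=r^2A/(2F-A)$. They are stable where $L^2$ increases with $r$, that is, where $F(2A-B)>2A^2$. Define

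$$J=\Phi+\frac{2A^2}{2A-B},\qquad\zeta=\frac{A}{2A-B}>\frac12$$

where $2A>B$, and set $J=+\infty$ elsewhere. If $J\le1$, then $F>A>0$. The circular orbit then exists, and $6M/r\le W<2$ gives $r>3M$. The stable orbits thus form the set $\{J<1\}$, and $r_{\rm ISCO}$ is its infimum.

Differentiation gives

$$\dot J=\xi-4\zeta(\zeta-1)D\xi+2\zeta^2D^2\xi,\qquad DJ=A-4\zeta(\zeta-1)B+2\zeta^2D^3\Phi.\tag{11}$$

Take a point with $J=1$ and $DJ\ge0$. Since $D^3\Phi\le B$ and $A=\zeta B/(2\zeta-1)$, we get $(2\zeta-4)(2\zeta-1)\le1$, and hence $\zeta<2.2$. When $c$ is raised, $\dot J/\xi\ge1-p+p^2/2>0$. When $\rho_s$ is raised and $r_s\le3M$, we have $\sigma<1/2$ and

$$\dot J/\xi=1-\sigma\zeta(\zeta-2)-\tfrac12\sigma^2\zeta^2>1-0.22-0.605>0.$$

Now let $r_2$ be the ISCO radius at the parameter value $\epsilon_2$, and let $j(\epsilon)=\min_{r\le r_2}J$. Whenever $j=1$, every minimizer has $J=1$ and $DJ\ge0$, and therefore $\dot J>0$. So $j$ can pass through 1 only upward. As $j(\epsilon_2)=1$, it follows that $j<1$ for all $\epsilon<\epsilon_2$.

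**Result 2.** *In model I, as long as stable circular orbits exist, $r_{\rm ISCO}$ strictly increases with $c$. If $r_s\le3M$, it also strictly increases with $\rho_s$.*

The restriction on $r_s$ covers the values used for the ISCO in [4].

### 3.2 Null geodesics: shadow and Lyapunov exponent

Let $\Phi$ now be arbitrary. A photon sphere $r_{\rm ph}$ is a point of the static region at which $W=2$. There,

$$A=2F,\qquad3F=1-\mu,\qquad N\equiv DW=2-\tau=4F+B.\tag{12}$$

We call it unstable if $N>0$. Its orbital frequency $\Omega$, the shadow radius $b_c$, and the Lyapunov exponent $\lambda$ are given by the known expressions [13,15]

$$\Omega^2=\frac1{b_c^2}=h,\qquad\lambda^2=-\frac1{2h}\frac{d^2h}{dr_*^2}=\frac12\Omega^2N,\qquad dr_*=\frac{dr}{F}.\tag{13}$$

In the steep models, Eqs. (9) and (12) show that every critical point of $h$ is a nondegenerate maximum. Since $h$ vanishes at both ends of the static region, there is exactly one photon sphere.

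Differentiating $W(r_{\rm ph})=2$ and $\Omega^2=h(r_{\rm ph})$ gives

$$\frac{d\ln r_{\rm ph}}{d\epsilon}=\frac{(D+2)\xi}{N},\qquad\frac{d\ln\Omega^2}{d\epsilon}=-\frac\xi F.\tag{14}$$

Using $N=2-\tau(r_{\rm ph})$, we then obtain

$$\frac{d\ln\lambda^2}{d\epsilon}=-\frac\xi F-\frac{\dot\tau}{N}+\frac{D\tau}{N^2}\,(D+2)\xi.\tag{15}$$

On a Schwarzschild background the last term vanishes. For $\xi\propto r^{2-\gamma}$, the first two terms give $\frac12(\gamma^2-3\gamma-6)\xi$, in agreement with Eq. (58) of [8]. The last term describes the motion of the photon sphere through matter that is already present. It is invisible at first order in the density, and it can be positive.

To control it, we define

$$\mathcal K=N^2-3F\,D\tau.$$

Substituting $3\xi=\dot\mu+(D+2)\xi$ in the first term of (15) yields

$$\frac{d\ln\lambda^2}{d\epsilon}=-\frac{\dot\mu}{3F}-\frac{\dot\tau}{N}-\frac{\mathcal K}{3FN^2}\,(D+2)\xi.\tag{16}$$

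If $\mathcal K>0$, no term is positive by (4), and the first and third cannot both vanish. Conversely, raising $M$ gives $\dot\mu=\dot\tau=0$, so $d\lambda/dM$ has the sign of $-\mathcal K$.

The quantity $\mathcal K$ has a useful second form. At the photon sphere,

$$D\tau=N-D^2(D+2)\Phi=4F+4B-D^2(D+5)\Phi.$$

Together with $N=4F+B$, this completes a square:

$$\boxed{\ \mathcal K=(2F-B)^2+3F\,D^2(D+5)\Phi\ }\tag{17}$$

By (9), $\mathcal K>0$ in all steep models.

The threshold $\gamma_*$ cannot be lowered. For $\gamma<\gamma_*$, take $r_0$ as in (8) and set

$$\Phi_0=\chi+C\Big(\frac r{r_0}\Big)^p,\qquad C=\frac{(D\chi-D^2\chi)(r_0)}{p(1+p)}>0.$$

At $r_0$ we have $D\Phi_0=D^2\Phi_0>0$. Since $p^2C=O(p)$, we also have $D^2(D+5)\Phi_0<0$ there for small $p>0$. Rescale $\rho_s$ and $c$ by a common factor so that $W(r_0)=2$. Then $2F=A=B>0$, so $r_0$ is an unstable photon sphere, and (17) gives $\mathcal K<0$. Because $N\neq0$, the photon sphere and these strict inequalities persist for small $M>0$.

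Such exceptions require very dense matter. Suppose that $\rho$ is a sum of nonnegative components, each with a slope $s\in[0,4]$ that does not decrease outward. This covers all Dehnen profiles, the Navarro–Frenk–White profile and the QF. Each component has

$$\tau=s\mu\le4\mu,\qquad D\tau=[s(s-2)+Ds]\,\mu\le8\mu.$$

If the total satisfies $\mu\le1/5$ at the photon sphere, Eq. (12) gives $N>0$ and

$$\mathcal K\ge(2-4\mu)^2-8\mu(1-\mu)=4(1-6\mu+6\mu^2)>0.$$

We have proved our main result.

**Result 3.** *At an unstable photon sphere of any metric (1), an addition of matter does not decrease $r_{\rm ph}$, strictly lowers $\Omega$, and strictly enlarges $b_c$. Moreover, $d\lambda/d\epsilon<0$ for every addition of matter if and only if $\mathcal K>0$. This condition holds:*

1. *in model I, for all admissible parameters;*
2. *in model II, for all parameters and all unstable photon spheres, if and only if $\gamma\ge\gamma_*$;*
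3. *for any mixture of the profiles just described, whenever $8\pi r_{\rm ph}^2\,\rho(r_{\rm ph})\le1/5$.*

In model I we can also find the optimal rates. Take $\epsilon=a$ at fixed $r_s$, so that $\xi=(1-\sigma)^{-1/2}$. From (5),

$$\dot\mu=\Big(1-\frac\sigma2\Big)\xi>1,\qquad\dot\tau=\Big(2-\sigma+\frac{\sigma^2}4\Big)\xi>2.$$

For $a>0$ this gives $\mu>a$ and $\tau>2a$. Hence $3F<\beta$ and $N<2\beta$, and (14) yields $d\ln\Omega^2/da<-3/\beta$.

The QF contributes nonpositively to $D\tau$, so

$$D\tau\le\sigma^2\Big(1-\frac{3\sigma}8\Big)\chi,\qquad N^2\ge16FB\ge4F\sigma\chi,\qquad(D+2)\xi=2\Big(1+\frac\sigma4\Big)\xi.$$

The last term of (15) is therefore at most $\sigma\xi/(2F)$. It follows that

$$\frac{d\ln\lambda^2}{da}\le-\frac{\dot\mu}{F}-\frac{\dot\tau}{N}<-\frac4\beta.$$

**Result 4.** *In model I, for all admissible parameters, the ratios*

$$\frac{\Omega}{(1-32\pi\rho_sr_s^2)^{3/2}}\qquad\text{and}\qquad\frac{\lambda}{(1-32\pi\rho_sr_s^2)^{2}}\tag{18}$$

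*strictly decrease with $\rho_s$.*

Neither exponent can be increased. As $r_s,c\to0$ at fixed $a$, we have $F\to\beta-2M/r$, and both ratios tend to the constant $1/(3\sqrt3M)$.

## 4 Deflection angle

As in [4], we set $\omega_q=-1/3$, so that $p=0$ and light can reach infinity. We make no weak-field approximation. In the steep models $h$ is monotonic outside the photon sphere and can serve as the integration variable. For an impact parameter $b>b_c$, the deflection angle $\Theta$ is given by

$$\Theta+\pi=2\int_0^{1/b^2}\frac{r}{2-W}\,\frac{dh}{\sqrt{b^{-2}-h}}.\tag{19}$$

At fixed $h$, Eq. (10) gives $d\ln r/d\epsilon=-\xi/(2-W)$. Therefore

$$\frac{d}{d\epsilon}\ln\frac{r}{2-W}=\frac{(D+1)\xi}{2-W}+\frac{\xi\,(B+2A)}{(2-W)^2}.$$

Here $W<2$ and $A,B>0$. Also $D\xi\ge0$ for each of the four parameters, because $D\chi,D^2\chi>0$ and $p=0$. The right-hand side is thus positive.

**Result 5.** *In the steep models with $\omega_q=-1/3$, the exact deflection angle strictly increases with each of $M,\rho_s,r_s,c$, at every $b>b_c$.*

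## 5 Scalar perturbations

We now take a steep model with $c>0$ and $p>0$. A massless field $\Psi=e^{-i\omega t}Y_\ell^mR(r)$ satisfies

$$(r^2FR')'+\Big[\frac{\omega^2r^2}{F}-\ell(\ell+1)\Big]R=0.\tag{20}$$

Equivalently, $\psi=rR$ obeys

$$\frac{d^2\psi}{dr_*^2}+(\omega^2-V)\psi=0,\qquad V=h\,[\ell(\ell+1)+A].\tag{21}$$

Let $\kappa_h$ and $\kappa_c$ be the two surface gravities. We introduce the Frobenius solutions

$$R_h=(r/r_h-1)^{-i\omega/2\kappa_h}(1+\dots),\qquad R_c=(1-r/r_c)^{-i\omega/2\kappa_c}(1+\dots),$$

and their Wronskian $\mathcal W=r^2F(R_hR_c'-R_h'R_c)$. The QNMs are the zeros of the entire function $\mathcal W/[\Gamma(1-i\omega/\kappa_h)\,\Gamma(1-i\omega/\kappa_c)]$. For real $\omega$, the greybody factor is

$$T_\ell(\omega)=\frac{4\omega^2r_h^2r_c^2}{|\mathcal W|^2}.\tag{22}$$

### 5.1 Quasinormal modes

We begin with the photon-sphere branch, for which we use the barrier-top theorem [16]. Let $V=(\ell+\frac12)^2V_0+V_1$, where $V_0$ and $V_1$ are holomorphic and decaying in a conic neighborhood of the real $r_*$ axis. Suppose that $V_0>0$ has only one critical point, a nondegenerate maximum. Then, for each fixed $n$ and $\ell\to\infty$, there is a resonance with

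$$\omega^2=(\ell+\tfrac12)^2V_0-i(\ell+\tfrac12)(n+\tfrac12)\sqrt{-2\,d^2V_0/dr_*^2}+o(\ell),$$

where the right-hand side is evaluated at the maximum.

In our case $V_0=h$, whose unique maximum was established in Section 3.2. Both horizons are simple zeros of an analytic $F$. Near the two ends, $r$ is therefore holomorphic in $e^{2\kappa_hr_*}$ and $e^{-2\kappa_cr_*}$ respectively, which gives the required analyticity and decay. Hence

$$\omega_{n\ell}=(\ell+\tfrac12)\Omega-i(n+\tfrac12)\lambda+o(1).\tag{23}$$

Combining this with Result 3 gives the following.

**Result 6.** *In a steep model, take two admissible parameter sets, the second obtained from the first by raising any of $M,\rho_s,r_s,c$. For every $n$ and all sufficiently large $\ell$, both $\operatorname{Re}\omega_{n\ell}$ and $|\operatorname{Im}\omega_{n\ell}|$ are strictly smaller for the second.*

In model I the effect is much larger than reported in [4]. For $M=1$ and $r_s=0.1$, raising $\rho_s$ from $0.05$ to $0.5$ multiplies $\beta$ by $0.524$. By Result 4, $\Omega$ falls by more than 62% and $\lambda$ by more than 72%. The tables of [4], for $\ell\le2$, show changes of one to two percent.

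The discrepancy is also visible at $\ell=2$. Since $A=\Phi-\mu<1$ and $F<\beta-2M/r$,

$$V<[\ell(\ell+1)+1]\,\frac{\beta^3}{27M^2}.$$

At $\rho_s=0.5$ this gives $V<0.032$. The tabulated WKB frequency $0.469-0.094i$ has $\operatorname{Re}(\omega^2)\approx0.21$, far above the top of the barrier. In addition, ten of the eighteen rows of Table 6 in [4] have $a>1$, for which no static region exists. This indicates that those tables were computed with a different metric function.

We next turn to the branch associated with the cosmological horizon in model I. Fix $M=1$, $r_s$, $a<1$, $p\in(0,2]$ and $\ell\ge1$, and let $c\to0$. Define

$$r_q=\Big(\frac\beta c\Big)^{1/p},\qquad z=\frac r{r_q},\qquad w=\frac{\omega r_q}{\beta},\qquad\nu=-\frac12+\sqrt{\frac14+\frac{\ell(\ell+1)}{\beta}}.\tag{24}$$

The effective multipole $\nu$ strictly increases with $\rho_s$. Since $F=\beta(1-z^p)+O(1/r)$, Eq. (20) tends at fixed $z$ to

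$$\big(z^2fR_z\big)_z+\Big[\frac{w^2z^2}{f}-\nu(\nu+1)\Big]R=0,\qquad f=1-z^p.\tag{25}$$

Near $z=0$ this is an Euler equation up to $O(z^p)$ corrections. It has a solution $R_0\sim z^\nu$, and every independent solution behaves as $z^{-\nu-1}$. We show that the boundary condition at the event horizon selects $R_0$, uniformly for complex $w$ in any bounded set. A corresponding convergence theorem for Schwarzschild–de Sitter BHs is proved in [17].

Write $y=rFR_h'/R_h=\beta\nu+v$. Equation (20) becomes

$$ry'=\ell(\ell+1)-y-\frac{y^2+\omega^2r^2}{F}.\tag{26}$$

For $|v|\le\beta/2$, large $r$ and small $z$, this reads

$$rv'=-(2\nu+1)v-v^2/\beta+O(r^{-1}+z^p).$$

Given $0<\delta\le\beta/2$, choose $r_1$ large and $z_1$ small, independently of $c$, so that both the error term and $|F-\beta|$ are below $\delta/2$ on $[r_1,z_1r_q]$. On that interval $|v|$ is decreasing whenever $|v|=\delta$. Thus $v$ cannot leave the disc $|v|\le\delta$.

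It remains to show that $v$ starts in this disc. As $c\to0$ we have $\omega\to0$. At fixed $r$, the solution $R_h$ then converges, with its derivative, to the static solution for $c=0$ that is regular at the horizon. That solution is positive and increasing, because $(r^2FR')'=\ell(\ell+1)R$, so its $y$ is positive. For $\omega=c=0$ and large $r$, the right-hand side of (26) is uniformly positive on $[0,\beta\nu-\delta/2]$ and uniformly negative on $[\beta\nu+\delta/2,\infty)$. After enlarging $r_1$, we therefore have $|v(r_1)|<\delta$ for all small $c$.

This has two consequences. First, integrating $d\ln|R_h|/d\ln r=\operatorname{Re}y/F$ gives

$$\ln|R_h(z_1r_q)|=[\nu+O(\delta)]\ln r_q+O(1).\tag{27}$$

Second, $R_h/R_h(z_1r_q)$ has bounded Cauchy data at $z_1$. Every limit point of it solves (25) with $|v|\le\delta$ on all of $(0,z_1]$. Solutions independent of $R_0$ have $y\to-\beta(\nu+1)$ as $z\to0$, so the limit must be $R_0/R_0(z_1)$.

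At the other end, $F/\beta\to f$ uniformly in a complex neighborhood of $[z_1,1]$, so $R_c/\Gamma(1-i\omega/\kappa_c)$ converges as well. Consequently,

$$\frac{\mathcal W}{\Gamma(1-i\omega/\kappa_c)}=\beta r_q\,\frac{R_h(z_1r_q)}{R_0(z_1)}\,\big[\mathcal W_0(w)+o(1)\big],\tag{28}$$

where $\mathcal W_0$ is the corresponding regularized Wronskian of (25). The prefactor does not vanish, and $\Gamma(1-i\omega/\kappa_h)\to1$.

For $\omega_q=-2/3$ we have $p=1$ and $\omega=cw$. Equation (25) is then hypergeometric:

$$R_0=z^\nu(1-z)^{-iw}\,{}_2F_1(\alpha_+,\alpha_-;2\nu+2;z),\qquad\alpha_\pm=\nu+1-iw\pm\sqrt{1-w^2}.$$

The connection formula gives $\mathcal W_0\propto1/[\Gamma(\alpha_+)\Gamma(\alpha_-)]$. Its zeros are those of the factors

$$(\alpha_++n)(\alpha_-+n)=(\nu+n+1)^2-1-2i(\nu+n+1)w,\qquad n=0,1,2,\dots,$$

and they are distinct and simple. By Hurwitz's theorem, exactly one QNM approaches each zero. The symmetry $\omega\to-\bar\omega$ of the spectrum forces this QNM to be purely imaginary.

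**Result 7.** *In model I with $\omega_q=-2/3$, for fixed $\ell\ge1$ and $n\ge0$ and for $c\to0$, there is a purely imaginary QNM*

$$\omega=-\frac{ic}{2}\Big(\nu+n+1-\frac1{\nu+n+1}\Big)+o(c).\tag{29}$$

*Of any two given halo densities, the larger makes this mode decay faster once $c$ is small enough.*

For $a=0$, Eq. (29) reduces to the empty-space spectrum of Konoplya et al. [18], whose hypergeometric solution we have followed. For $\ell=1$ and $n=0$, the leading decay rate rises from $3c/4$ at $a=0$ to $4c/3$ at $a=2/3$. The two branches of the spectrum thus respond to the halo in opposite directions.

### 5.2 Greybody factor

For a smooth, rapidly decaying potential without bound states, the first Zakharov–Faddeev trace identity [19] reads

$$\int_0^\infty\ln\frac1{T}\,d\omega=\frac\pi2\int_{-\infty}^{\infty} V\,dr_*.$$

Such identities were applied to BHs in [20]. Our potential decays exponentially. It has no bound states, because

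$$\int\Big(\Big|\frac{d\psi}{dr_*}\Big|^2+V|\psi|^2\Big)dr_*=\int\big[r^2F|R'|^2+\ell(\ell+1)|R|^2\big]dr\ge0.$$

Integrating the term $F'/r$ by parts, we find

$$\int_0^\infty\ln\frac1{T_\ell(\omega)}\,d\omega=\frac\pi2I_\ell,\qquad I_\ell=\int_{r_h}^{r_c}\frac{\ell(\ell+1)+F}{r^2}\,dr.\tag{30}$$

An addition of matter lowers the positive integrand and shortens the interval, so it strictly decreases $I_\ell$. The lower bound $T_\ell\ge\operatorname{sech}^2(I_\ell/2\omega)$ of [21], which was invoked in [4], therefore rises at every frequency. The greybody factor itself need not do so.

To see this, return to model I with $\ell\ge1$ and any $p\in(0,2]$. The function $\mathcal W_0$ has no real zero. For real $w\neq0$, the solution $R_0$ is real, while the outgoing solution carries flux. For $w=0$, a solution regular at both ends would satisfy $\int_0^1[z^2fR_z^2+\nu(\nu+1)R^2]\,dz=0$, which is impossible.

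Since $\delta$ is arbitrary, Eqs. (27) and (28) give $|\mathcal W|=r_q^{1+\nu+o(1)}$. With $r_c/r_q\to1$, Eq. (22) becomes

$$T_\ell(\omega)=\omega^2\,c^{\,2\nu/p+o(1)}\qquad(c\to0),\tag{31}$$

uniformly on $0<\omega\le Kc^{1/p}$ for any fixed $K$. A denser halo has a larger $\nu$, and hence a smaller $T_\ell$ in this band.

**Result 8.** *In the steep models, for every $\ell\ge0$ and all admissible parameters, raising any of $M,\rho_s,r_s,c$ strictly increases $\int_0^\infty\ln T_\ell\,d\omega$.*

*In model I, however, fix $\ell\ge1$, $\omega_q\in[-1,-1/3)$ and two densities $\rho_s^{(1)}<\rho_s^{(2)}<1/(32\pi r_s^2)$. Then $T_\ell^{(2)}/T_\ell^{(1)}\to0$ as $c\to0$, uniformly on $0<\omega\le Kc^{1/p}$. The two greybody curves therefore cross for all sufficiently small $c$.*

The reversals in Results 7 and 8 are caused by the solid-angle deficit of model I. A similar low-frequency suppression was observed for global-monopole BHs in [22].

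### 5.3 Sparsity of Hawking radiation

With the effective area $27\pi r_h^2$ adopted in [4], following [23], the sparsity $\eta$ is proportional to $(r_hT_H)^{-2}$. At the horizon $\Phi=1$, so (3) gives $4\pi r_hT_H=1-\mu(r_h)>0$. In model I we showed that $\mu>a$. Hence

$$\eta=\frac{\eta_{\rm Sch}}{[1-\mu(r_h)]^2}>\frac{\eta_{\rm Sch}}{(1-32\pi\rho_sr_s^2)^2}.\tag{32}$$

By this measure the radiation is sparser than that of a Schwarzschild BH at every horizon radius. This rules out the decay $\eta\to0$ at large $r_h$ described in [4].

## 6 Conclusion

We have determined, at arbitrary density, when added matter lowers the eikonal damping rate of a BH with $g_{tt}g_{rr}=-1$. The answer is given by the sign of the single quantity $\mathcal K$ in Eq. (17). It is positive throughout the model of [4], and throughout the exact Dehnen–quintessence family precisely when $\gamma\ge\gamma_*\approx2.2018$. For shallower Dehnen profiles it can fail only if $8\pi r^2\rho>1/5$ at the photon sphere.

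For the model of [4], the trends in the horizons, the shadow, the lensing at $\omega_q=-1/3$ and the eikonal ringdown now hold for all admissible parameters. The ringdown is suppressed at the optimal rates of Eq. (18). The halo does not slow the decay of every mode, however, and it does not raise transmission at every frequency. The general statement about greybody factors is the integrated one, Eq. (30).

Some questions remain open. We have not proved monotonicity of the photon-sphere modes at low $\ell$. The thresholds on $\ell$ in Result 6 and on $c$ in Results 7 and 8 are not explicit. Halos with $P_r\neq-\rho$ and rotating BHs are natural next cases for the criterion.
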